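\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{An elementary proof of the relativistic KMS condition\\
for the $P(\phi)_2$ two-point function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G\'erard and J\"akel proved that the two-point function of the thermal $P(\phi)_2$ model satisfies the relativistic KMS condition. We give a short proof by real-variable methods. The spatial Fourier transform of the Schwinger function is the Laplace transform of a commutator in the model on the circle, and locality makes it decay exponentially at the required rate.
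\end{abstract}

\section{Introduction}

Since the work of Haag, Hugenholtz and Winnink \cite{HHW}, equilibrium at inverse temperature $\beta$ has been described by the KMS condition, which continues correlation functions to a strip of complex times. Bros and Buchholz \cite{BB1} argued that in a relativistic theory the space variable should become complex as well. In two dimensions their \emph{relativistic KMS condition} asks for holomorphy in the tube $\R^2+\I V_\beta$, where
\[
V_\beta:=\{(s,y)\in\R^2\mid |y|<d(s)\},\qquad d(s):=\min(s,\beta-s).
\]

G\'erard and J\"akel \cite{GeJ2} established this property for the two-point function of the thermal $P(\phi)_2$ model. They use Nelson symmetry to pass to the vacuum model on a circle of length $\beta$. There they define the pointlike Wightman distribution by means of a $\phi$-bound, and continue it to a tube using the spectrum condition of Heifets and Osipov \cite{HO}. Locality, the edge of the wedge theorem and two Schwarz reflections then give a domain of holomorphy for the thermal function, which the spectral theorem enlarges to the full tube. J\"akel and Robl \cite{JR} follow the same route for $n$-point functions.

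We take over from \cite{GeJ2} the idea of combining Nelson symmetry with locality on the circle. The spectrum condition, the pointlike fields and the analytic continuation on the circle all turn out to be unnecessary. They are replaced by the integral
\begin{equation}\label{key}
\frac{E}{E^2+p^2}=\int_0^\infty \e^{-|p|y}\sin(yE)\,\dd y ,\qquad E\ge0,\ p\neq0 .
\end{equation}
Integrate it against a spectral measure of the Hamiltonian on the circle. The left side gives the spatial Fourier transform of the Schwinger function at Euclidean time $s$. The right side gives the Laplace transform of a commutator, which vanishes until a light signal has covered the distance $d(s)$. The thermal spectral measure, weighted by $\e^{-s\nu}$ in the frequency $\nu$, therefore decays like $\e^{-d(s)|p|}$. Since this measure is positive, the theorem follows.

Formula \eqref{key} is the familiar link between Euclidean and retarded propagators, used here with space and time exchanged. In its usual orientation it combines with causality on the line to give spatial decay of the Matsubara modes; see Caron-Huot and Moore \cite{CM}. That the relativistic KMS condition amounts to exponential decay in momentum space goes back to Bros and Buchholz \cite{BB1,BB2}; related bounds are discussed in \cite{BPRSS}.

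\subsection{Content of the paper}

Sections \ref{model} and \ref{eucl} state what we use from the construction of the model \cite{HK,GeJ1}, which is also the starting point of the earlier proofs. No result of \cite{GeJ2} or \cite{JR} is assumed. In Section \ref{rel} we define the two-point function and prove the theorem, including the locality property that is needed. Section \ref{out} adds continuity up to the boundary of the tube.

\section{The $P(\phi)_2$ model on the line and on the circle}\label{model}

Fix $\beta>0$, a mass $m>0$ and a real polynomial $P$ which is bounded from below. Test functions are real unless stated otherwise, and scalar products are antilinear in the first argument. For $h\in C_0^\infty(\R)$ we write $h_x:=h(\cdot-x)$ and $\hat h(p):=\int\e^{\I xp}h(x)\,\dd x$.

\subsection{The line at temperature $\beta^{-1}$}

Let $\omega_\beta$ be the translation invariant KMS state constructed in \cite{GeJ1}, and $\Omega_\beta$ its GNS vector. Time and space translations have commuting generators $L_\beta$ and $P_\beta$ which annihilate $\Omega_\beta$. We set
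\[
T(t,x):=\e^{\I(tL_\beta+xP_\beta)} .
\]
For $h\in C_0^\infty(\R)$ let $W(h)$ be the time-zero Weyl operator in the GNS representation, so that $T(0,x)W(h)T(0,-x)=W(h_x)$. The state is locally normal, hence the group $\lambda\mapsto W(\lambda h)$ is strongly continuous. Its generator is the \emph{time-zero field} $\varphi_\beta(h)$. The KMS condition says that bounded observables $A,B$ map $\Omega_\beta$ into $\cD(\e^{-\beta L_\beta/2})$, with
\begin{equation}\label{kms}
(\e^{-\beta L_\beta/2}A\Omega_\beta,\e^{-\beta L_\beta/2}B\Omega_\beta)=(B^*\Omega_\beta,A^*\Omega_\beta).
\end{equation}

\subsection{The circle at temperature zero}

Let $S_\beta:=\R/\beta\mathbb Z$. We realize the Fock space over $S_\beta$ as the $L^2$ space of the Gaussian measure with covariance $\frac12(-\partial_u^2+m^2)^{-1/2}$. The fields $\phi_C(g)$, $g\in C^\infty(S_\beta)$, then act by multiplication. Their conjugate momenta are denoted by $\pi_C(g)$ and the free Hamiltonian by $H_0$. The following facts are standard (see \cite{SH} and \cite[Sect.~5]{GeJ1}).

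\paragraph{The interaction}
For an open arc $J$, the function $V(J):=\int_J:\!P(\phi_C(u))\!:\dd u$ is an $L^2$ limit of polynomials in fields $\phi_C(g)$ with $g\in C_0^\infty(J)$. If $J'$ is the complementary open arc, the total interaction is $V=V(J)+V(J')$.

\paragraph{The Hamiltonian}
The sum $H_0+V$ is essentially selfadjoint on $\cD(H_0)\cap\cD(V)$ and bounded from below. Let $H_C\ge0$ be its closure minus the ground state energy. The semigroup $\e^{-xH_C}$ preserves real functions, and the normalized ground state $\Omega_C$ is a positive function in $L^4$. By H\"older's inequality, the vectors $\psi(g):=\phi_C(g)\Omega_C$ are real $L^2$ functions with
\begin{equation}\label{psi}
\|\psi(g)\|\le c\,\|g\|_{L^2(S_\beta)} .
\end{equation}

\section{Euclidean description}\label{eucl}

Both models are described by one translation invariant probability measure $\mu$ on $\mathcal S'_\R(S_\beta\times\R)$, the limit of the spatially cutoff $P(\phi)_2$ measures. We write $\phi(f)$ for the coordinate field and $\langle\,\cdot\,\rangle$ for integration with respect to $\mu$. We use three of its properties.

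\paragraph{Nelson symmetry}
With $x$ read as imaginary time, $\mu$ is the ground state path measure of $H_C$. In particular
\begin{equation}\label{nelson}
\langle\phi(g_1\otimes h_1)\phi(g_2\otimes h_2)\rangle
=\iint h_1(x_1)h_2(x_2)\bigl(\psi(g_1),\e^{-|x_2-x_1|H_C}\psi(g_2)\bigr)\dd x_1\dd x_2 .
\end{equation}
This is the polarized form of the second moment formula in \cite[Thm.~7.2]{GeJ1}. The matrix element is real, and so symmetric in $g_1,g_2$.

\paragraph{Sharp-time fields}
For an approximate identity $\delta_k$ on $S_\beta$, the limit $\phi(s,h):=\lim_k\phi(\delta_k(\cdot-s)\otimes h)$ exists in $L^2(\mu)$ and is continuous in $s$ \cite[Prop.~7.3]{GeJ1}. By translation invariance the convergence is uniform in $s$. Together with \eqref{psi} and \eqref{nelson} this gives
\begin{equation}\label{smear}
\phi(g\otimes h)=\int_{S_\beta}g(s)\phi(s,h)\,\dd s .
\end{equation}

\paragraph{Thermal Green's functions}
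The state $\omega_\beta$ is the one reconstructed from $\mu$ with $s$ as imaginary time (\cite{KL}, \cite[Sects.~2.2, 6 and 7]{GeJ1}). For two Weyl operators and $0\le s\le\beta$ this means
\begin{equation}\label{green}
\bigl(\e^{-sL_\beta/2}W(h_1)\Omega_\beta,\e^{-sL_\beta/2}W(h_2)\Omega_\beta\bigr)
=\bigl\langle\e^{-\I\phi(0,h_1)}\e^{\I\phi(s,h_2)}\bigr\rangle .
\end{equation}

\section{The relativistic KMS condition}\label{rel}

\subsection{The thermal two-point function and its spectral measure}

The following routine lemma defines the objects which appear in the theorem.

\begin{lemma}\label{spec}
The vectors $\Psi(h):=\varphi_\beta(h)\Omega_\beta$ exist for all $h\in C_0^\infty(\R)$. There is a positive tempered measure $\rho$ on $\R^2$ such that
\begin{align}
(\Psi(h_1),T(t,x)\Psi(h_2))&=\int\e^{\I(t\nu+xp)}\,\overline{\hat h_1(p)}\,\hat h_2(p)\,\dd\rho(\nu,p),\label{real}\\
\langle\phi(0,h_1)\phi(s,h_2)\rangle&=\int\e^{-s\nu}\,\overline{\hat h_1(p)}\,\hat h_2(p)\,\dd\rho(\nu,p),\qquad0\le s\le\beta,\label{imag}
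\end{align}
and both integrals converge absolutely.
\end{lemma}

\begin{proof}
As $\lambda\to0$, the quotient $(\e^{\I\lambda\phi(s,h)}-1)/\I\lambda$ tends to $\phi(s,h)$ in $L^2(\mu)$. By \eqref{green}, the vectors $\e^{-sL_\beta/2}(W(\lambda h)-1)\Omega_\beta/\I\lambda$ therefore form a Cauchy family for each $s\in[0,\beta]$. The case $s=0$ shows that $\Psi(h)$ exists. Since $\e^{-sL_\beta/2}$ is closed,
\begin{equation}\label{field}
(\e^{-sL_\beta/2}\Psi(h_1),\e^{-sL_\beta/2}\Psi(h_2))=\langle\phi(0,h_1)\phi(s,h_2)\rangle .
\end{equation}

The maps $h\mapsto\phi(\delta_k\otimes h)\in L^2(\mu)$ are linear, and continuous by \eqref{nelson}. By the Banach--Steinhaus theorem the same is true of $h\mapsto\phi(0,h)$, and by \eqref{field} of $\Psi$. Extend $\Psi$ to complex $h$, and put $\Psi[f]:=\int T(t,0)\Psi(f(t,\cdot))\,\dd t$ for complex $f\in C_0^\infty(\R^2)$. Then $(\Psi[f_1],\Psi[f_2])$ is a continuous, positive, translation invariant Hermitian form. By the Bochner--Schwartz theorem \cite[Ch.~II, \S3]{GV}, every such form equals $\int\overline{\hat f_1}\hat f_2\,\dd\rho$ for a positive tempered measure $\rho$.

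Taking for $f_j$ translates of $a\otimes h_j$, with $a\in C_0^\infty(\R)$ arbitrary, identifies $\overline{\hat h_1}\hat h_2\,\rho$ as the joint spectral measure of $(L_\beta,P_\beta)$ between $\Psi(h_1)$ and $\Psi(h_2)$. This gives \eqref{real} and, with \eqref{field}, also \eqref{imag}.
\end{proof}

The \emph{Wightman two-point function} is the tempered distribution
\begin{equation}\label{W}
\cW_\beta(t,x):=\int\e^{\I(t\nu+xp)}\,\dd\rho(\nu,p).
\end{equation}
For $A_j=\varphi_\beta(h_j)$ we denote the function \eqref{real} by $F_{A_1,A_2}(t,x)$. It is the spatial convolution $h_1\star h_2^-\star\cW_\beta$, where $h^-(x)=h(-x)$, so \eqref{W} agrees with the definition in \cite{GeJ2}.

\subsection{Statement of the result}

\begin{theorem}[G\'erard--J\"akel]\label{main}
The distribution $\cW_\beta$ is the boundary value of a function holomorphic in $\R^2+\I V_\beta$. For all $h_1,h_2\in C_0^\infty(\R)$ and $A_j=\varphi_\beta(h_j)$, the function $F_{A_1,A_2}$ extends holomorphically to the same tube.
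\end{theorem}

\subsection{Proof of Theorem \ref{main}}

Fix $0<s<\beta$ and $0<\epsilon<d(s)/2$. Choose an even smooth function $g\ge0$ of integral $1$, supported in the arc $J_1:=(-\epsilon,\epsilon)$. Its translate $g(\cdot-s)$ is supported in $J_2:=J_1+s$. On $S_\beta$ the two arcs are at distance
\[
r:=d(s)-2\epsilon>0 .
\]
Put $g_1:=g$, $g_2:=g(\cdot-s)$ and $\psi_j:=\psi(g_j)$, and let $\sigma$ be the spectral measure of $H_C$ between $\psi_1$ and $\psi_2$. It is supported in $[0,\infty)$ and has total variation at most $M:=\|\psi_1\|\|\psi_2\|$. It is real, because its Laplace transform $(\psi_1,\e^{-xH_C}\psi_2)$ is real.

\paragraph{Finite propagation speed}
We claim that
\begin{equation}\label{local}
\int\sin(yE)\,\dd\sigma(E)=0\qquad\text{for }0\le y\le r .
\end{equation}
This follows from the Trotter product argument of Segal \cite{Se} and Glimm and Jaffe \cite{GJ}, which we recall.

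For an open arc $J$, let $\cR(J)$ be the von Neumann algebra generated by $\e^{\I\phi_C(f)}$ and $\e^{\I\pi_C(f)}$ with $f\in C_0^\infty(J)$, and let $J^y$ be $J$ lengthened by $y$ at each end. Disjoint arcs have commuting algebras. Solutions of the Klein--Gordon equation propagate with speed at most $1$, so conjugation by $\e^{\I yH_0}$ maps $\cR(J)$ into $\cR(J^y)$. Conjugation by $\e^{\I yV}=\e^{\I yV(J)}\e^{\I yV(J')}$ preserves $\cR(J)$, since the first factor lies in $\cR(J)$ and the second in $\cR(J')$. Conjugation by $(\e^{\I yH_0/n}\e^{\I yV/n})^n$ thus maps $\cR(J_2)$ into $\cR(J_2^y)$. By Trotter's formula, so does conjugation by $\e^{\I yH_C}$.

For $y\le r$ the arcs $J_1$ and $J_2^y$ are disjoint. Hence $\e^{\I\lambda_1\phi_C(g_1)}$ commutes with $\e^{\I yH_C}\e^{\I\lambda_2\phi_C(g_2)}\e^{-\I yH_C}$. Take the expectation of the commutator in $\Omega_C$ and differentiate at $\lambda_1=\lambda_2=0$. The result is
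\[
(\psi_1,\e^{\I yH_C}\psi_2)=(\psi_2,\e^{-\I yH_C}\psi_1)=\overline{(\psi_1,\e^{\I yH_C}\psi_2)} .
\]
So $\int\e^{\I yE}\dd\sigma(E)$ is real, which is \eqref{local}.

\paragraph{Decay in momentum space}
For $E>0$ the function $\e^{-E|x|}$ is the Fourier transform of the probability density $\pi^{-1}E/(E^2+p^2)$. Therefore
\[
(\psi_1,\e^{-|x|H_C}\psi_2)=\int\e^{\I xp}\,\dd\kappa(p),
\]
where $\kappa$ is the finite measure
\[
\kappa:=\sigma(\{0\})\,\delta_0+k(p)\,\dd p,\qquad k(p):=\frac1\pi\int\frac{E}{E^2+p^2}\,\dd\sigma(E).
\]
By \eqref{key}, Fubini's theorem and \eqref{local}, we have for $p\ne0$
\begin{equation}\label{decay}
|k(p)|=\frac1\pi\Bigl|\int_r^\infty\e^{-|p|y}\Bigl(\int\sin(yE)\,\dd\sigma(E)\Bigr)\dd y\Bigr|
\le\frac{M}{\pi|p|}\,\e^{-r|p|}.
\end{equation}

\paragraph{Comparison with the thermal measure}
Let $h\in C_0^\infty(\R)$. We compute $S(x):=\langle\phi(g_1\otimes h)\phi(g_2\otimes h_x)\rangle$ in two ways. By \eqref{nelson},
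\[
S(x)=\int\e^{\I xp}|\hat h(p)|^2\,\dd\kappa(p).
\]
On the other hand, $0<s+v-u<\beta$ for $|u|,|v|<\epsilon$. So \eqref{smear}, translation invariance and \eqref{imag} give
\[
S(x)=\iint g(u)g(v)\langle\phi(0,h)\phi(s+v-u,h_x)\rangle\,\dd u\,\dd v
=\int\e^{\I xp}|\hat h(p)|^2\,G(\nu)\,\e^{-s\nu}\,\dd\rho ,
\]
where
\[
G(\nu):=\Bigl(\int g(u)\cosh(u\nu)\,\dd u\Bigr)^2\ge1 .
\]
For $x=0$ the integrand is positive, which justifies the exchange of integrals for all $x$. A finite measure is determined by its Fourier transform, and $\hat h$ can be chosen without zeros on any given compact interval. Hence $\kappa$ is the $p$-marginal of $G(\nu)\e^{-s\nu}\rho$. As $\rho\ge0$ and $G\ge1$,
\begin{equation}\label{marg}
\int_{\R\times B}\e^{-s\nu}\,\dd\rho\le\kappa(B)\qquad\text{for all Borel sets }B\subset\R .
\end{equation}
By \eqref{decay} and \eqref{marg}, the function $\e^{-s\nu-yp}$ is $\rho$-integrable for $|y|<r$. Since $s$ and $\epsilon$ were arbitrary,
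\begin{equation}\label{int}
\int\e^{-s\nu-yp}\,\dd\rho(\nu,p)<\infty\qquad\text{for all }(s,y)\in V_\beta .
\end{equation}

\paragraph{Holomorphy in the tube}
At the complex point $(t+\I s,x+\I y)$, the integrand of \eqref{W} has modulus $\e^{-s\nu-yp}$. This is a convex function of $(s,y)$, so on any triangle it is bounded by the sum of its values at the vertices. By \eqref{int}, the integral \eqref{W} is locally dominated in $\R^2+\I V_\beta$ and defines a holomorphic function there.

For $0<\theta<1$, consider the triangle with vertices $(0,0)$ and $(\beta/2,\pm\theta\beta/2)$. On it the modulus is bounded by $1$ plus a $\rho$-integrable function. By dominated convergence, our holomorphic function tends to $\cW_\beta$ in $\mathcal S'(\R^2)$ as $(s,y)\to0$ with $|y|\le\theta s$. The same two arguments apply to \eqref{real}, since $\overline{\hat h_1}\hat h_2$ is bounded and $\rho$-integrable. \qed

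\section{Outlook}\label{out}

The estimate \eqref{decay} also controls the boundary of the tube. Take $s=\beta/2$ and $\epsilon=1/n$ with $n>4/\beta$, and let $g$ be a rescaling of one fixed function. Then $M=O(n)$ by \eqref{psi}, and \eqref{decay} and \eqref{marg} yield
\[
\int_{n\le|p|<n+1}\e^{-\beta\nu/2}\,\dd\rho\le C\,\e^{-\beta n/2}
\]
with $C$ independent of $n$. Since $\hat h_1$ and $\hat h_2$ decrease rapidly, the integral \eqref{real} converges absolutely when the imaginary part of $(t,x)$ is $(\beta/2,\pm\beta/2)$. By Lemma \ref{spec} it also does so at $(0,0)$ and $(\beta,0)$, the other two vertices of $\overline{V_\beta}$. By convexity, $F_{A_1,A_2}$ is bounded and continuous on the \emph{closed} tube $\R^2+\I\overline{V_\beta}$. Applying \eqref{kms} to the difference quotients in the proof of Lemma \ref{spec} gives the boundary value
\[
F_{A_1,A_2}(t+\I\beta,x)=(T(t,x)\Psi(h_2),\Psi(h_1)),
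\]
as the relativistic KMS condition prescribes.

Our argument relies on the positivity of $\rho$, and we have not extended it to the higher Wightman functions treated in \cite{JR}.

\end{document}
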